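\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Exact entropy balance and a Page curve\\ for the negative entropy of scrambling black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The identification of horizon area with coherent information has recently been derived from scrambling, at leading order in a reservoir of calibrated temperature and for matched bosonic channels. We replace this derivation with an exact identity for finite processes. It covers arbitrary infalling states, greybody scattering, and massive, fermionic, and superradiant modes. The reservoir is the thermal atmosphere itself, so no density of states or temperature is postulated. The only departure from the first law is a classical relative entropy, which we prove to be of order $1/N$ for $N$ totally reflected modes. We then remove the coarse graining. After one typical unitary that couples the two interior sectors and conserves the energy of each, the coherent information follows a Page curve, with an error that stays bounded as the atmosphere grows. The area law thus holds for fine-grained entropies after the Page time, and no unitary interior dynamics can achieve it earlier.
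\end{abstract}
\maketitle

{\it Introduction---}The area of a black hole behaves as an entropy. Bekenstein proposed this on thermodynamic grounds \cite{B73}, and Hawking's radiation \cite{H75} supplied the temperature $T_H$ with which the first law \cite{BCH73} reads, in Planck units,
\begin{equation}
\frac{{\rm d}A_B}{4}=\frac{{\rm d}M_B-\Omega_B{\rm d}J_B-\Phi_B{\rm d}Q_B}{T_H}. \label{eq:first}
\end{equation}
Here $A_B$, $M_B$, $J_B$, and $Q_B$ are the area, mass, angular momentum, and charge of the hole $B$, and $\Omega_B$ and $\Phi_B$ are its angular velocity and potential. In the pair-creation picture, however, the interior gains entropy while the area shrinks. Azuma, Subramanian, and Kato \cite{ASK25,AK20} therefore split the interior into the Hawking partners $B^-$ and the remainder $B^+$, and proposed
\begin{equation}
\frac{{\rm d}A_B}{4}={\rm d}I,\qquad I:=S(B^+)-S(B^-), \label{eq:area}
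\end{equation}
where $S$ is the von Neumann entropy. The quantity $I$ is the coherent information \cite{SN96,HOW05} from the purifying exterior $\bar B$ to $B^+$.

Azuma \cite{A26} recently gave Eq.~(\ref{eq:area}) a statistical basis. If $B^+$ relaxes to a microcanonical state, absorbing a mode $P$ of energy $E_P$ raises its entropy by approximately $E_P/T_H+\ln Z_P$. The partition function $Z_P$ cancels against that of a matched Hawking mode, leaving Eq.~(\ref{eq:first}).

Two questions are left by that work. First, is the balance more than a leading-order statement? The derivation drops a finite-reservoir term and the Shannon entropy of the infalling energy, with no bound on how they accumulate over many modes. It fixes the reservoir temperature by a cavity calibration, and it treats bosonic channels of positive effective frequency. Reference~\cite{A26} itself leaves open the finite-reservoir corrections, the remaining modes, and an explicit microscopic realization.

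Second, can the area law hold without coarse graining? A definite unitary on $B^+$ changes neither term of $I$. The entropy increase of Ref.~\cite{A26} thus requires an average over unitaries.

In this paper, we answer both questions in an explicit model whose only degrees of freedom are field modes at the horizon. For the averaged scrambling of Ref.~\cite{A26}, we obtain the exact balance (\ref{eq:exact}) and the two-sided bound (\ref{eq:delta}) on its correction. For a single unitary acting on both sectors, we show that $I$ is essentially the smaller of the area term and Hawking's entanglement entropy [Eqs.~(\ref{eq:page}) and (\ref{eq:late})].

{\it Scrambling black hole and its atmosphere---}We divide a quasi-stationary history into short epochs, each with its own $T_H$, $\Omega_B$, and $\Phi_B$. A channel $j$ is a wave packet, within one epoch, of a free bosonic or fermionic field. Its frequency $\omega$, axial angular momentum $m$, and charge $e$ define
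\begin{equation}
x_j:=(\omega-m\Omega_B-e\Phi_B)/T_H .
\end{equation}
We label channels by their positive-norm modes at the horizon, so $x_j>0$. A superradiant solution then enters through its complex conjugate \cite{FT89}.

Masses and potential barriers are redshifted away at the horizon. Every channel therefore has three modes with the same spectrum: an outgoing mode $H_j^+$, its partner $H_j^-$, and a mode $P_j$ that crosses the horizon from outside. Hawking pairs are created in the state proportional to $\sum_n e^{-nx_j/2}|n,n\rangle$, with $n\le1$ for fermions. We keep finitely many channels. To give the energy shells a definite width, we take all $x_j$ to be integer multiples of a resolution $\epsilon\le1$.

The sector $B^+$ consists of all $P_j$, and $B^-$ of all $H_j^-$. With their number operators $\hat n_j^\pm$, define the boost energies and their difference,
\begin{equation}
\hat K_\pm:=\sum_j x_j\hat n_j^\pm,\qquad \hat a:=\hat K_+-\hat K_- .
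\end{equation}
Summing Eq.~(\ref{eq:first}) over the epochs gives
\begin{equation}
a:=\langle\hat a\rangle=\Delta A_B/4 . \label{eq:a}
\end{equation}
This is our only use of the first law, and the mathematical statements below concern $a$. For a hole grown from a negligible seed, $a=A_B/4$.

Let $W(k)$ be the dimension of the shell $\hat K_\pm=k$, which is the same in both sectors. The Gibbs state of either sector and its energy distribution are
\begin{equation}
\hat\gamma=e^{-\hat K_\pm}/Z,\qquad q(k)=W(k)e^{-k}/Z . \label{eq:q}
\end{equation}
Let $\hat\rho$ be the state of $B^+B^-$ in the absence of scrambling, and let $p(k)$ be its distribution of $\hat K_+$. We write $V_\pm$ for the variance of $\hat K_\pm$, assumed finite. The model has three assumptions.

(i) The marginal of $\hat\rho$ on $B^-$ is $\hat\gamma$. This follows from the pair state whatever happens outside, since no exterior process acts on the $H_j^-$. Greybody scattering, superradiant amplification, and infalling matter in any state are all allowed, along with the correlations they produce.

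(ii) There is a set $R$ of $N\ge5$ bosonic channels with $x_j=\epsilon$ that are totally reflected, so that $H_j^+$ returns as $P_j$. Hence
\begin{equation}
\hat\rho=\hat\rho_C\otimes|\chi\rangle\langle\chi|_R ,
\end{equation}
where $|\chi\rangle$ is the product of their pair states and $C$ comprises all other channels. This idealizes the thermal atmosphere \cite{ZT85,tH85}: modes below a mass threshold cannot escape, and high partial waves almost never do. Totally reflected channels do not contribute to $\hat a$, and their number diverges as the short-distance cutoff is removed. By {\it enlarging the atmosphere} we mean adding such channels in fixed spectral proportions, so that $S(\hat\gamma)$ and $V_\pm$ grow linearly with $N$.

(iii) Scrambling conserves $\hat K_+$ and $\hat K_-$ separately. On a fixed Schwarzschild background this is the energy conservation of Ref.~\cite{A26}. Appendix C adds separate conservation of angular momentum and charge.

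It suffices to scramble once, at the time of interest. Earlier scrambling steps commute with later exterior processes and are absorbed into the last step by the invariance of the Haar measure.

{\it Exact balance after scrambling of $B^+$---}Following Ref.~\cite{A26}, we first average over independent Haar-random unitaries on the shells of $B^+$. The record of the unitary is counted as part of $\bar B$. The resulting state is uniform on each shell and gives it weight $p(k)$. By Eq.~(\ref{eq:q}),
\begin{align}
S(B^+)&=-\sum_k p(k)\ln\frac{p(k)}{W(k)}=\langle\hat K_+\rangle+\ln Z-\delta, \label{eq:Splus}\\
\delta&:=\sum_k p(k)\ln\frac{p(k)}{q(k)} .
\end{align}
The other sector is untouched, so $S(B^-)=\langle\hat K_-\rangle+\ln Z$. All partition functions cancel, and
\begin{equation}
I=a-\delta . \label{eq:exact}
\end{equation}

Equation (\ref{eq:Splus}) is an instance of the relation between entropy and relative entropy used for horizons in Refs.~\cite{C08,W12}. What turns it into an area law is that the atmosphere makes $\delta$ small. Appendix A proves
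\begin{multline}
\ln\Big[1+\frac{a^2}{(\sqrt{V_+}+\sqrt{V_-})^2}\Big]\le\delta\\
\le\frac{2\langle\hat a^2+|\hat a|\rangle}{N}+\beta\,[1+S(\hat\gamma)]+\sqrt{\beta V_-}, \label{eq:delta}
\end{multline}
where $\beta:=\langle e^{-\hat a/2}\rangle e^{-N/9}$. A Gibbs mode has $\langle e^{x\hat n/2}\rangle\le2$. If $L$ channels are not totally reflected, it follows that $\beta\le2^Le^{-N/9}$. Enlarging the atmosphere therefore gives
\begin{equation}
I=\Delta A_B/4-O(1/N), \label{eq:limit}
\end{equation}
and the lower bound shows that the order $1/N$ is optimal whenever $a\ne0$.

This answers the first question. One error term covers the whole history, and it includes the Shannon entropy. Adding one channel in Eq.~(\ref{eq:Splus}) gives the increase $E_P/T_H+\ln Z_P$ of Ref.~\cite{A26}, minus the change of $\delta$. The temperature needs no calibration, because $B^+$ inherits it from the reflected Hawking modes.

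An initial interior does not alter the conclusion. Let $B^+$ also contain a finite-dimensional system with any boost spectrum in $\{0,\epsilon,2\epsilon,\dots\}$. Give it a fictitious partner in its Gibbs state and apply Eqs.~(\ref{eq:exact}) and (\ref{eq:delta}), whose proofs use only that the two sectors have equal spectra. Removing the partner then shows that this system adds a constant to Eq.~(\ref{eq:limit}), whatever its density of states.

{\it Scrambling by a single unitary---}A definite unitary can change $I$ only if it couples the sectors. We therefore give up the product form of the interior evolution assumed in Ref.~\cite{ASK25}, but keep (iii). Let
\begin{equation}
\hat U=\bigoplus_{k,l}\hat U_{kl},
\end{equation}
where the $\hat U_{kl}$ are independent Haar-random unitaries on the joint shells $\hat K_+=k$, $\hat K_-=l$. Entropies are now computed for each $\hat U$, and $\E$ denotes a subsequent average over $\hat U$.

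Let $\hat\rho'_\pm$ be the marginals of $\hat U\hat\rho\hat U^\dagger$, and set $\Delta_\pm:=\Tr\,\hat\rho'_\pm(\ln\hat\rho'_\pm-\ln\hat\gamma)\ge0$. Since $\langle\hat K_\pm\rangle$ is conserved,
\begin{equation}
I=a-\Delta_++\Delta_- . \label{eq:IU}
\end{equation}
We assume for now that $[\hat\rho,\hat a]=0$. This holds, for example, when incoming mixtures of number states scatter off the hole. The marginals then depend only on the diagonal blocks $\hat\rho_{kl}$ of $\hat\rho$, and they commute with $\hat K_\pm$.

We use the standard second moment \cite{DBWR14} of a Haar unitary on $\mathbb{C}^{d_1}\otimes\mathbb{C}^{d_2}$. For $M,M'\ge0$,
\begin{align}
&\E\,\Tr\big[(\Tr_2UMU^\dagger)(\Tr_2UM'U^\dagger)\big]\nonumber\\
&\quad=\frac{\Tr M\,\Tr M'}{d_1}+c\Big(\Tr MM'-\frac{\Tr M\,\Tr M'}{d_1d_2}\Big)\nonumber\\
&\quad\le\frac{\Tr M\,\Tr M'}{d_1}+\frac{\Tr MM'}{d_2}, \label{eq:haar}
\end{align}
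where $c=d_2(d_1^2-1)/(d_1^2d_2^2-1)\le1/d_2$. The inequality is trivial if $d_1d_2=1$.

Let $|v\rangle$ be an eigenvector of $\hat\rho_{kl}$ with eigenvalue $\mu$, and let $\hat\omega$ be the marginal of $\hat U|v\rangle$ on $B^+$. This eigenvector contributes $\mu\,\Tr[\hat\omega\ln(Ze^k\hat\rho'_+)]$ to $\Delta_+$. By concavity of the logarithm, the average of this contribution is at most $\mu\ln(Ze^k\,\E\Tr[\hat\omega\hat\rho'_+])$. Equation (\ref{eq:haar}) and the independence of different blocks give
\begin{equation}
\E\Tr[\hat\omega\hat\rho'_+]\le\frac{p(k)}{W(k)}+\frac{\mu}{W(l)} .
\end{equation}
Summing over eigenvectors, and repeating the argument for $B^-$, we find
\begin{align}
\E\Delta_+&\le\sum_{k,l}\Tr\,\hat\rho_{kl}\ln\Big[\frac{p(k)}{q(k)}+\frac{e^{k-l}}{q(l)}\hat\rho_{kl}\Big], \label{eq:up}\\
\E\Delta_-&\le\sum_{k,l}\Tr\,\hat\rho_{kl}\ln\Big[1+\frac{e^{l-k}}{q(k)}\hat\rho_{kl}\Big]. \label{eq:um}
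\end{align}
Bounds of this logarithmic type are familiar from soft covering \cite{H06}, and related quantum bounds appear in Refs.~\cite{CGHHL25,BCY26}.

Every $M\ge0$ obeys $M\le d_1\,1\otimes\Tr_1M$. Together with (i), this gives $\hat\rho_{kl}\le W(k)e^{-l}/Z=e^{k-l}q(k)$. Hence
\begin{equation}
\E\Delta_-\le\ln2 . \label{eq:ln2}
\end{equation}

{\it Page curve of the coherent information---}We next express these bounds through the surprisal $\hat s:=-\ln\hat\rho$. Its mean $S_H:=S(\hat\rho)$ is the entanglement entropy of the hole in Hawking's calculation. Choose joint eigenvectors $|\psi_i\rangle$ of $\hat\rho_C$ and $\hat a$, with eigenvalues $\lambda_i=e^{-s_i}>0$ and $\alpha_i$. Let $F_l|\psi\rangle$ be the projection of $|\psi\rangle|\chi\rangle$ onto $\hat K_-=l$. Then
\begin{equation}
\hat\rho_{kl}=\sum_{i:\,\alpha_i=k-l}\lambda_iF_l|\psi_i\rangle\langle\psi_i|F_l^\dagger,\qquad F_l^\dagger F_l\le f_*,
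\end{equation}
where $f_*$ is the largest probability in the distribution of the total occupation number of $R$ in one sector.

The weights $P(i,l):=\lambda_i\|F_l\psi_i\|^2$ form a probability distribution. Under it, $i$, $l$, and $k:=l+\alpha_i$ have the distributions $\lambda$, $q$, and $p$, respectively. We denote its averages also by $\langle\cdot\rangle$ and define
\begin{equation}
r:=\ln\frac{p(k)}{q(k)},\quad y_+:=\ln\frac{f_*}{p(k)},\quad y_-:=\ln\frac{f_*}{q(l)} .
\end{equation}
Both $p$ and $q$ are convolutions with the distribution of $R$, so $y_\pm\ge0$.

An eigenvalue of $\hat\rho_{kl}$ with eigenvector $|v\rangle$ equals $\sum_iw_if_*\lambda_i$, where $w_i=|\langle v|F_l|\psi_i\rangle|^2/f_*$ and $\sum_iw_i\le1$. The function $\varphi(x)=x\ln(c_1+c_2x)$, with $c_1,c_2>0$, is convex and vanishes at zero. Applying Jensen's inequality and summing over $v$ gives $\Tr\,\varphi(\hat\rho_{kl})\le\sum_{i:\alpha_i=k-l}P(i,l)\ln(c_1+c_2f_*\lambda_i)$. Thus Eqs.~(\ref{eq:up}) and (\ref{eq:um}) imply
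\begin{align}
\E\Delta_+&\le\langle\ln(e^r+e^{\alpha-s+y_-})\rangle, \label{eq:cp}\\
\E\Delta_-&\le\langle\ln(1+e^{-\alpha-s+y_++r})\rangle. \label{eq:cm}
\end{align}
Write $[x]_+:=\max(x,0)$ and $h:=\langle y_-\rangle$. We have $\langle r\rangle=\delta$, and $\langle[-r]_+\rangle\le1/e$ because $-x\ln x\le1/e$. Equation (\ref{eq:cp}) therefore yields
\begin{equation}
\E\Delta_+\le\langle[\alpha-s]_+\rangle+\delta+h+\ln2+1/e . \label{eq:upper}
\end{equation}

A matching lower bound holds for every $\hat U$. Write $\hat\rho'_+=\sum_{i,l}P(i,l)\hat\omega_{il}$, where $\hat\omega_{il}$ is the normalized marginal of $\hat UF_l|\psi_i\rangle$. Its support projector $\hat\Pi_{il}$ lies in the shell $k$ and has rank at most $W(l)$. Hence
\begin{equation}
\hat\tau:=\frac{\hat\gamma}{2}+\frac12\sum_{i,l}\frac{\lambda_ie^{-l}}{Z}\hat\Pi_{il}
\end{equation}
has trace at most one. On the shell $k=l+\alpha_i$ it satisfies $\hat\tau\ge\frac12\hat\gamma\,(1+e^{\alpha_i-s_i}\hat\Pi_{il})$. Positivity of the relative entropy and operator monotonicity of the logarithm now give
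\begin{equation}
\Delta_+\ge\Tr\,\hat\rho'_+(\ln\hat\tau-\ln\hat\gamma)\ge\langle[\alpha-s]_+\rangle-\ln2 . \label{eq:lower}
\end{equation}

Put $Y:=\Delta_+-\langle[\alpha-s]_+\rangle$. Equation (\ref{eq:IU}) becomes $I-\langle\min(\hat a,\hat s)\rangle=\Delta_--Y$, and Eq.~(\ref{eq:lower}) gives $|Y|\le Y+2\ln2$. With Eqs.~(\ref{eq:ln2}) and (\ref{eq:upper}),
\begin{equation}
\E\big|I-\langle\min(\hat a,\hat s)\rangle\big|\le\delta+h+4\ln2+1/e . \label{eq:pageh}
\end{equation}
Appendix B shows that $h\le\frac12\ln(V_-/N)+1.12$. We conclude that
\begin{equation}
\E\big|I-\langle\min(\hat a,\hat s)\rangle\big|\le\delta+\frac12\ln\frac{V_-}{N}+4.3 . \label{eq:page}
\end{equation}
The right-hand side stays bounded as the atmosphere is enlarged, although $S(B^+)$ and $S(B^-)$ both diverge. By Markov's inequality, most individual unitaries obey a bound of the same order. Moreover, $2\min(\alpha,s)=\alpha+s-|\alpha-s|$ implies
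\begin{equation}
0\le\min(a,S_H)-\langle\min(\hat a,\hat s)\rangle\le\tfrac12\sqrt{{\rm Var}(\hat a-\hat s)} . \label{eq:round}
\end{equation}
Up to this rounding, $I$ is $\min(\Delta A_B/4,S_H)$, which is the Page curve \cite{P93}.

For a state that does not commute with $\hat a$, let $\bar\rho$ be $\hat\rho$ dephased in the eigenspaces of $\hat a$. It satisfies (i) and (ii) with the same $a$, $\delta$, and $V_\pm$. The dephasing commutes with $\hat U$ and acts on each marginal as dephasing in $\hat K_\pm$. By monotonicity of the relative entropy, it raises each marginal entropy by an amount between $0$ and ${\cal C}:=S(\bar\rho)-S(\hat\rho)$. Hence Eq.~(\ref{eq:page}), and Eq.~(\ref{eq:late}) below, hold for every state with $\hat s=-\ln\bar\rho$ and an additional error ${\cal C}$. This error is at most the Shannon entropy of $\hat a$, which is logarithmic in its spread.

{\it Area law after the Page time---}On the area branch the constant in Eq.~(\ref{eq:page}) disappears. Appendix B derives from Eqs.~(\ref{eq:cp}) and (\ref{eq:cm}) that, for $0<\theta\le1$ and $V:=\max(V_+,V_-)$,
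\begin{equation}
\E|I-a|\le2\delta+\frac{15}{\theta}\Big(\frac VN\Big)^{1/8}\big\langle e^{-\theta(\hat s-|\hat a|)}\big\rangle^{1/4}. \label{eq:late}
\end{equation}

To see the size of the last factor, model a large hole by $n$ independent copies of a fixed block of channels, where $n$ is proportional to its largest area. Assume that the block commutes with its $\hat a$ and that $|\hat a|$ has a finite exponential moment. If $|a|<S_H$, the two block averages $\langle e^{-\theta(\hat s\mp\hat a)}\rangle$ have negative slope at $\theta=0$. For small fixed $\theta$, the last factor in Eq.~(\ref{eq:late}) is then exponentially small in $n$. With a large atmosphere, a single typical unitary thus realizes the area law up to $2\delta$ and an exponentially small term. In the same model, the rounding in Eq.~(\ref{eq:round}) is $O(\sqrt n)$.

The threshold cannot be improved. Any unitary on the interior preserves $S(B^+B^-)=S_H$, so the Araki--Lieb inequality \cite{AL70} forces $|I|\le S_H$. When $a>S_H$, no unitary interior dynamics gives $I=a$.

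This answers the second question. For a hole grown from a seed out of pure matter and then left to evaporate, $S_H$ is the entropy of the radiation. Coarse graining is indispensable before the Page time and unnecessary after it. For photon and graviton emission from a Schwarzschild hole, Page's calculation \cite{P13} places the crossing at about $0.60$ of the area at which evaporation began.

{\it Discussion---}The model gives an explicit realization of the balance sought in Ref.~\cite{A26}. Each sector has an entropy that depends on the cutoff and on the particle species, while the limit of their difference in Eq.~(\ref{eq:limit}) depends on neither. The coefficient of the area comes from the Boltzmann factor of the Hawking pairs.

Several ingredients have precedents. Counting states of the atmosphere goes back to Zurek and Thorne \cite{ZT85} and to 't~Hooft \cite{tH85}. Treating the area as a boost charge, with a finite entropy left after a divergent constant is removed, underlies the crossed-product construction \cite{W22,CPW23,S23}. A Page transition in that setting is studied in Ref.~\cite{THHV26}. Here the divergent constant is cancelled by the entropy of a physical subsystem, $B^-$.

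Minimum formulas for random states originate with Page \cite{P93b,HLW06}, and random scrambling of black holes, with and without conservation laws, is treated in Refs.~\cite{HP07,NWK23}. Expected minima and their square-root rounding are known near entanglement transitions \cite{MS19,MWW20}. Final-state and non-isometric models \cite{HM04,AEHPV22} also mix infalling matter with Hawking partners, but then postselect in order to purify the radiation. We do not postselect. The radiation keeps Hawking's entropy, and the Page curve found here belongs to the coherent information. It does not show that information leaves the hole.

The results are exact statements about a semiclassical model. Back-reaction enters only through the mean parameters of each epoch. Perfect reflection, the discrete spectrum, and Haar-random scrambling are idealizations. For a sudden collapse Eq.~(\ref{eq:a}) does not apply, and the boost energy of the collapsing matter is an integration constant that we have not derived. It remains open whether a local interior Hamiltonian couples the two sectors well enough to reach Eq.~(\ref{eq:page}).

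\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

{\it Appendix A: Bounds on the finite-reservoir correction---}Put $z=e^{-\epsilon}$. The total occupation number $\nu$ of $R$ is the same in both sectors and has the distribution
\begin{equation}
f(\nu)=\binom{\nu+N-1}{\nu}(1-z)^Nz^\nu,
\end{equation}
with mean $\bar\nu=Nz/(1-z)$. Write the outcomes of the commuting operators $\hat K_\pm$ as $K_\pm=\epsilon(X_\pm+\nu)$, where $(X_+,X_-)$ is independent of $\nu$. Set $n=X_+-X_-$ and $\alpha=\epsilon n$.

Call the event $\nu+2n\ge0$ good. Call its complement bad, and let $b$ be its probability. Split $p=p_{\rm g}+p_{\rm b}$ accordingly. We apply the log-sum inequality first to $q=(1-b)q+bq$ and then to the sum over $(X_+,X_-)$. Using $-(1-b)\ln(1-b)\le b$, we obtain
\begin{equation}
\delta\le\Big\langle1_{\rm g}\ln\frac{f(\nu)}{f(\nu+n)}\Big\rangle+b+\sum_kp_{\rm b}(k)\ln\frac{p_{\rm b}(k)}{b\,q(k)} . \label{eq:split}
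\end{equation}
We bound the first term at fixed $n$, using $f(\nu+1)/f(\nu)=z(\nu+N)/(\nu+1)$.

For $n\ge0$ every $\nu$ is good. The function $\ln[(\nu+j+1)/(\nu+j+N)]$ is concave in $\nu$, and $z(\bar\nu+N)=\bar\nu$. The average over $\nu$ is therefore at most
\begin{equation}
\sum_{j=0}^{n-1}\ln\frac{\bar\nu+j+1}{\bar\nu+zj}\le\frac{n+\epsilon n^2/2}{\bar\nu}\le\frac{2(\alpha+\alpha^2)}{N},
\end{equation}
where we used $1-z\le\epsilon$ and $\epsilon\bar\nu\ge N/(e-1)$.

For $n=-u<0$ the good event is $\nu\ge2u$. On it, $\ln x\le x-1$ and $\nu-j+1\ge(\nu+2)/2$ for $j\le u$ give
\begin{align}
\ln\frac{f(\nu)}{f(\nu-u)}&=\sum_{j=1}^u\ln\frac{z(\nu-j+N)}{\nu-j+1}\nonumber\\
&\le u\,g(\nu)+\frac{z(N-1)\,u(u+1)}{(\nu+1)(\nu+2)},
\end{align}
where $g(\nu):=z-1+z(N-1)/(\nu+1)$. Shifting the summation index in $f$ shows that
\begin{align}
\Big\langle\frac1{\nu+1}\Big\rangle&\le\frac{1-z}{z(N-1)},\\
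\Big\langle\frac1{(\nu+1)(\nu+2)}\Big\rangle&\le\frac{(1-z)^2}{z^2(N-1)(N-2)} .
\end{align}
Thus $g$ is decreasing with nonpositive mean, so $\langle1_{\nu\ge2u}\,g\rangle\le0$. Since $(1-z)^2/z=4\sinh^2(\epsilon/2)\le1.087\epsilon^2$, the remaining term contributes at most $1.087(\alpha^2+|\alpha|)/(N-2)$. For $N\ge5$ this is at most $2(\alpha^2+|\alpha|)/N$.

In the last term of Eq.~(\ref{eq:split}), we have $p_{\rm b}\le b$ and $q(k)\ge e^{-k}/Z$. Also $K_+<K_-$ on the bad event. By the Cauchy--Schwarz inequality, this term is at most
\begin{equation}
\langle1_{\rm b}(\ln Z+K_-)\rangle\le b\,S(\hat\gamma)+\sqrt{bV_-} .
\end{equation}
Finally,
\begin{equation}
b\le\langle e^{-\epsilon(\nu+2n)/4}\rangle=\langle e^{-\hat a/2}\rangle\Big(\frac{1-z}{1-z^{5/4}}\Big)^N\le\beta,
\end{equation}
because the ratio increases with $\epsilon$ and is below $0.886<e^{-1/9}$ at $\epsilon=1$. This proves the upper bound in Eq.~(\ref{eq:delta}).

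The lower bound follows from a known estimate of the Hellinger distance \cite{N20}, whose proof is short. Regard $\sqrt p$ and $\sqrt q$ as unit vectors with overlap $O$. Then
\begin{equation}
aO=\sum_k\sqrt{p(k)q(k)}\,\big[(k-\langle\hat K_-\rangle)-(k-\langle\hat K_+\rangle)\big].
\end{equation}
The vector $(k-\langle\hat K_+\rangle)\sqrt p$ is orthogonal to $\sqrt p$ and has norm $\sqrt{V_+}$, and likewise for $q$. Hence $|a|O\le(\sqrt{V_+}+\sqrt{V_-})\sqrt{1-O^2}$. Jensen's inequality gives $\delta\ge-\ln O^2$, which completes the proof.

\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

{\it Appendix B: Estimates for unitary scrambling---}The variance of $\epsilon\nu$ is $V_R=N\epsilon^2v$, with $v=z/(1-z)^2$. It satisfies $0.92N\le V_R\le V_\pm$. Fourier inversion and Bernoulli's inequality give
\begin{align}
f_*&\le\int_{-\pi}^{\pi}\frac{{\rm d}\phi}{2\pi}\,\big[1+4v\sin^2(\phi/2)\big]^{-N/2}\nonumber\\
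&\le\int_{-\pi}^{\pi}\frac{{\rm d}\phi/2\pi}{1+2Nv\sin^2(\phi/2)}=\Big(1+\frac{2V_R}{\epsilon^2}\Big)^{-1/2}. \label{eq:fstar}
\end{align}
The Shannon entropy of $q$ obeys $H(q)\le\frac12\ln[2\pi e(V_-/\epsilon^2+1/12)]$, the standard bound for an integer variable of given variance \cite{CT06}. Therefore
\begin{equation}
h=H(q)+\ln f_*\le\frac12\ln\frac{\pi eV_-}{V_R}\le\frac12\ln\frac{V_-}{N}+1.12 . \label{eq:h}
\end{equation}

To prove Eq.~(\ref{eq:late}), apply the Cauchy--Schwarz inequality with the weight $1+(l-\langle\hat K_-\rangle)^2/V_-$. It gives $(\sum_l\sqrt{q(l)})^2\le2(1+\pi\sqrt{V_-}/\epsilon)$, and similarly for $p$. With Eq.~(\ref{eq:fstar}),
\begin{equation}
1\le\langle e^{y_\pm/2}\rangle^2\le7\sqrt{V/N} . \label{eq:y}
\end{equation}
Next, $x[\ln x-1]_+\le x\ln x-x+1$ implies $\langle[r-1]_+\rangle\le\delta$. Equations (\ref{eq:cp}) and (\ref{eq:cm}) thus yield
\begin{align}
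\E\Delta_+&\le\delta+\langle\ln(1+e^{|\alpha|-s+y_--r})\rangle,\\
\E\Delta_-&\le\delta+\langle\ln(1+e^{|\alpha|-s+y_++1})\rangle .
\end{align}
Use $\ln(1+x)\le x^t/t$ with $t=\theta/4$. Since $1/4+2t+t\le1$, H\"older's inequality gives
\begin{multline}
\langle e^{t(|\alpha|-s+y_--r)}\rangle\\
\le\langle e^{\theta(|\alpha|-s)}\rangle^{1/4}\langle e^{y_-/2}\rangle^{2t}\langle e^{-r}\rangle^t,
\end{multline}
where $\langle e^{-r}\rangle\le1$. The estimate for $\Delta_-$ is the same, with $y_+$ in place of $y_-$ and $e^t$ as the last factor. Equation (\ref{eq:late}) follows from $|I-a|\le\Delta_++\Delta_-$, Eq.~(\ref{eq:y}), and $4(1+e^{1/4})7^{1/4}<15$.

\setcounter{equation}{0}
\renewcommand{\theequation}{C\arabic{equation}}

{\it Appendix C: Separate conservation of angular momentum and charge---}For general stationary holes, Ref.~\cite{A26} considers bosons and lets scrambling conserve energy, angular momentum, and charge separately. To include this case, assign to each bosonic channel the integer vector ${\bf c}_j=(x_j/\epsilon,m_j,e_j/e_0)$, where $e_0$ is the unit of charge. Let scrambling conserve $\hat{\bf c}_\pm=\sum_j{\bf c}_j\hat n_j^\pm$, whose components are assumed to have finite variances.

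The shells now carry vector labels, and $\hat\gamma$ is still constant on each. Hence Eq.~(\ref{eq:exact}) holds with $p$ and $q$ the joint distributions. The proof of Eq.~(\ref{eq:pageh}) is also unchanged if $\hat\rho$ commutes with $\hat{\bf c}_+-\hat{\bf c}_-$. It remains to control $\delta$ and $h$.

Let $R$ contain $N$ channels of each of the types $(1,0,0)$, $(1,1,0)$, and $(1,0,1)$, the last being omitted if no field is charged. These vectors form a basis of the charge lattice. In this basis, $R$ contributes independent variables $\nu_\sigma$, each distributed as $f$. Let $n_\sigma$ be the coordinates of ${\bf c}_+-{\bf c}_-$, and put $\alpha_\sigma=\epsilon n_\sigma$. Call an outcome good if $\nu_\sigma+2n_\sigma\ge0$ for every $\sigma$.

The first term of Eq.~(\ref{eq:split}) is then a sum over $\sigma$, and the estimates of Appendix A apply to each summand. The last term is at most $\langle1_{\rm b}(\ln Z+K_+)\rangle$. Thus
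\begin{equation}
\delta\le\frac2N\sum_\sigma\langle\alpha_\sigma^2+|\alpha_\sigma|\rangle+b\,[1+S(\hat\gamma)+|a|]+\sqrt{bV_+} .
\end{equation}
A bad outcome requires $\nu_\sigma<\bar\nu/2$ or $|n_\sigma|>\bar\nu/4$ for some $\sigma$. The first event is exponentially unlikely in $N$, and the second has probability $O(N^{-2})$ by Chebyshev's inequality. Hence $\delta\to0$ as the atmosphere is enlarged. By subadditivity of the entropy, $h$ is at most a sum of terms of the form (\ref{eq:h}), one for each coordinate, and so stays bounded. Both the area law and the Page curve therefore persist under these additional conservation laws.

\end{document}
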